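\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Santal\'o's problem]{A symmetry breaking theorem for Santal\'o's problem in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Santal\'o's problem asks for the convex bodies in hyperbolic space which have the least total mean curvature for a given boundary area. We prove that a rotationally symmetric minimizer must be a ball or a flat disk. As a consequence, no minimizer is rotationally symmetric for an explicit interval of areas in dimension three, and for all areas above an explicit threshold in dimension four. The proof uses a curvature bound which holds on the smooth strictly convex part of every minimizer.
\end{abstract}
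\maketitle

\section{Introduction}

Let $K$ be a compact convex set in the hyperbolic space $\mathbb{H}^{n+1}$ of curvature $-1$, where $n \geq 2$. If $K$ has smooth boundary with principal curvatures $\kappa_1,\dots,\kappa_n$, we put $H = \sum_i \kappa_i$, $\sigma_2 = \sum_{i<j} \kappa_i \kappa_j$, and
\[A(K) = \text{\rm area}(\partial K), \qquad M(K) = \int_{\partial K} H.\]
By the Crofton formulas \cite{Santalo2}, both quantities extend to all compact convex sets, and the extensions are monotone under inclusion and continuous in the Hausdorff distance. If $\partial K$ consists of smooth pieces which meet along smooth edges, then $M(K)$ is the integral of $H$ over the pieces plus the integral of the exterior dihedral angle over the edges. For $a>0$, we define
\[\mu(a) = \inf \{M(K): A(K) = a\},\]
and we call $K$ a minimizer if $A(K)>0$ and $M(K) = \mu(A(K))$. We call $K$ a body of revolution if it is invariant under all rotations about some geodesic. The infimum over bodies of revolution will be denoted by $\mu_{\text{\rm rot}}(a)$.

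There are two basic examples in $\mathbb{H}^3$. The first is a ball. The second is a flat disk, that is, a round disk in a totally geodesic plane, whose area is counted twice. They satisfy
\begin{equation}
\label{examples}
M^2 = 16\pi A + 4A^2 \qquad \text{and} \qquad M^2 = 2\pi^3 A + \frac{\pi^2}{4} \, A^2,
\end{equation}
respectively. The ball does at least as well as the disk precisely when the area is at most
\[a_* = \frac{8\pi \, (\pi^2-8)}{16-\pi^2} = 7.66\ldots\]
Both examples are bodies of revolution. Our main result shows that minimizers do not have this symmetry in general.

\begin{theorem}
\label{main.theorem}
Let $K \subset \mathbb{H}^{n+1}$ be a minimizer which is a body of revolution. Then either $K$ is a ball whose radius $b$ satisfies $\tanh^2 b \leq \frac{n-1}{3}$, or $n=2$ and $K$ is a flat disk. Moreover, we have $\mu(a) < \mu_{\text{\rm rot}}(a)$ in each of the following cases:
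\begin{itemize}
\item $n=2$ and $2\pi < a \leq a_*$.
\item $n=3$ and $a > 4\sqrt{2} \, \pi^2$.
\end{itemize}
\end{theorem}

For $n=2$, minimizers exist for every area, by a diameter bound and the Blaschke selection theorem (see \cite{Hong2}). Hence, for each $a \in (2\pi,a_*]$ there are minimizers of area $a$, and every one of them has a finite isometry group. We emphasize that we do not identify these minimizers. Thus, Theorem \ref{main.theorem} answers the question of rotational symmetry in the negative, but it is not a full solution of Santal\'o's problem.

The symmetry is broken because of the following estimate, which requires no symmetry assumption.

\begin{theorem}
\label{curvature.bound}
Let $K \subset \mathbb{H}^{n+1}$ be a minimizer, and let $U$ be an open subset of $\partial K$ which is smooth and has positive principal curvatures. Then $\sigma_2 \geq \frac{3n}{2}$ at each point of $U$.
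\end{theorem}

In $\mathbb{R}^3$, balls minimize the total mean curvature among convex bodies of given area by a theorem of Minkowski. Santal\'o \cite{Santalo1} asked whether the same is true in $\mathbb{H}^3$. Naveira and Solanes observed that large flat disks are counterexamples; see \cite{Natario} and \cite{Ghomi-Spruck}. Lower bounds for $M$ were obtained by Gallego and Solanes \cite{Gallego-Solanes}, Ghomi and Spruck \cite{Ghomi-Spruck}, and Hong \cite{Hong1}, and the minimization problem itself is studied in \cite{Hong2}. The situation is different if $M$ is replaced by the quermassintegral $M - n \, \text{\rm vol}$. In that case balls are optimal, as was shown by Wang and Xia \cite{Wang-Xia} for horospherically convex bodies and by Wei and Zhang \cite{Wei-Zhang} for all convex bodies.

Our argument has two parts. In Section 2, we prove Theorem \ref{curvature.bound} by cutting off a small cap. This changes the curvature by a definite amount, and it gives a necessary condition of Weierstrass type. In Section 3, we solve the problem within the class of bodies of revolution. To do so, we write $M$ as an integral which involves only the position and the direction of the meridian, as Dalphin, Henrot, Masnou, and Takahashi \cite{Dalphin-et-al} did in $\mathbb{R}^3$. The integrand can be minimized pointwise, and the optimal bodies are balls, flat disks, and balls with two opposite caps removed. The bodies of the third kind violate the bound in Theorem \ref{curvature.bound}.

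The overall strategy has a precedent in Newton's problem of minimal resistance, where Brock, Ferone, and Kawohl \cite{Brock-Ferone-Kawohl} showed that the best body of revolution is not a minimizer among convex bodies (see also \cite{Lachand-Robert-Peletier}).

\section{Proof of Theorem \ref{curvature.bound}}

We work in the Klein model, in which hyperbolic convexity agrees with Euclidean convexity. Recall that a closed connected set which is locally convex is convex. In particular, a sufficiently small smooth perturbation of $\partial K$ with compact support in $U$ bounds a convex body.

Under a variation with outward normal speed $f$, the area element changes at the rate $Hf$, and the mean curvature changes at the rate $-\Delta f - (\sum_i \kappa_i^2 - n) f$. Therefore,
\[\delta A = \int_U H f, \qquad \delta M = \int_U (2\sigma_2 + n) \, f\]
for all $f \in C_c^\infty(U)$. Since $H>0$ on $U$, the Lagrange multiplier rule gives a constant $c$ such that
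\begin{equation}
\label{euler.lagrange}
2\sigma_2 + n = cH
\end{equation}
on $U$. We now fix a point $p \in U$.

\begin{proposition}
\label{cap}
For small $h>0$, there are convex bodies $K^h \subset K$ and numbers $v_h>0$ with the following properties. The sets $K \setminus K^h$ shrink to $p$ and $v_h \to 0$ as $h \to 0$. Moreover,
\begin{align*}
A(K) - A(K^h) &= \Big ( \frac{1}{2} \, H(p) + o(1) \Big ) \, v_h, \\
M(K) - M(K^h) &= \Big ( \frac{2}{3} \, \sigma_2(p) + n + o(1) \Big ) \, v_h.
\end{align*}
\end{proposition}

\textbf{Proof.}
We choose Klein coordinates $(x,y) \in \mathbb{R}^n \times \mathbb{R}$ centered at $p$ such that $K \subset \{y \geq 0\}$. The metric agrees with the Euclidean metric to first order at $p$. Hence, after a rotation, $\partial K$ is given near $p$ by the graph of a smooth convex function
\[u(x) = \frac{1}{2} \sum_{i=1}^n \kappa_i(p) \, x_i^2 + O(|x|^3).\]
The convex set $K \cap \{y=0\}$ contains $p$ as an isolated point, so it equals $\{p\}$. Consequently, the caps $K \cap \{y \leq h\}$ shrink to $p$. We define
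\[K^h = K \cap \{y \geq h\}, \qquad v_h = \int_{\{u \leq h\}} (h-u) \, dx.\]

For $t \in [0,1]$, let $K_t$ be the body obtained from $K$ by replacing $u$ with the convex function $\max \{u, \, tu + (1-t)h\}$. Then $K_0 = K^h$ and $K_1 = K$. The only part of $\partial K_t$ which moves is the graph $\Sigma_t$ of $tu+(1-t)h$ over $\{u \leq h\}$. Its boundary $\Gamma$ is an edge of $K_t$, and it is fixed pointwise.

Let $f$ denote the outward normal speed of $\Sigma_t$, and let $\eta$ denote the outward conormal of $\Sigma_t$ along $\Gamma$. Along $\Gamma$, the velocity vanishes and the unit normal of $\Sigma_t$ changes at the rate $-(\partial_\eta f) \, \eta$. Hence, the exterior dihedral angle changes at the rate $\partial_\eta f$. This gives
\[\frac{d}{dt} M(K_t) = \int_{\Sigma_t} \big ( -\Delta f + (2\sigma_2+n) \, f \big ) + \int_\Gamma \partial_\eta f = \int_{\Sigma_t} (2\sigma_2+n) \, f\]
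and
\[\frac{d}{dt} A(K_t) = \int_{\Sigma_t} H f.\]
As $h \to 0$, the principal curvatures of $\Sigma_t$ are $t \, \kappa_i(p) + o(1)$, the area element is $(1+o(1)) \, dx$, and $f = (1+o(1)) \, (h-u)$. These estimates are uniform in $t$ and $x$. Thus,
\begin{align*}
\frac{d}{dt} M(K_t) &= (2t^2 \, \sigma_2(p) + n + o(1)) \, v_h, \\
\frac{d}{dt} A(K_t) &= (t \, H(p) + o(1)) \, v_h.
\end{align*}
It remains to integrate over $t \in [0,1]$. \\

We fix a function $f \in C_c^\infty(U \setminus \{p\})$ with $\int_U Hf > 0$. For $h$ small, its support is disjoint from the cap. Using the variation generated by $f$, we can deform $K^h$ into a convex body $\tilde{K}^h$ with $A(\tilde{K}^h) = A(K)$. By (\ref{euler.lagrange}) and Proposition \ref{cap},
\[M(\tilde{K}^h) - M(K^h) = (c+o(1)) \, (A(K) - A(K^h)) = \Big ( \sigma_2(p) + \frac{n}{2} + o(1) \Big ) \, v_h.\]
Since $K$ is a minimizer, we obtain
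\[0 \leq M(\tilde{K}^h) - M(K) = \Big ( \frac{1}{3} \, \sigma_2(p) - \frac{n}{2} + o(1) \Big ) \, v_h.\]
Therefore, $\sigma_2(p) \geq \frac{3n}{2}$. This proves Theorem \ref{curvature.bound}.

\section{Proof of Theorem \ref{main.theorem}}

Put $m=n-1$, and let $\omega$ denote the area of the unit sphere $S^m$. In Fermi coordinates around a geodesic, the hyperbolic metric is
\[d\rho^2 + \cosh^2 \rho \, dz^2 + \sinh^2 \rho \, g_{S^m}.\]
Let $K$ be a body of revolution about this geodesic with $A(K)>0$. Then either $K$ has interior points, or $K$ is a round $n$-dimensional disk perpendicular to the axis. We parametrize a meridian of $\partial K$ by arclength $s$, from the lower pole to the upper pole, and we write
\[\frac{d\rho}{ds} = \sin \psi, \qquad \cosh \rho \, \frac{dz}{ds} = \cos \psi.\]
By convexity, we may take $|\psi| \leq \frac{\pi}{2}$. For a disk, the meridian is a radius traversed twice. We put
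\[\tau(\rho) = \frac{\tanh \rho}{\sqrt{m}}, \qquad w(\rho) = m \, \omega \, \sinh^{m-1} \rho \, \cosh \rho,\]
and
\[F(\tau,\lambda,\psi) = \psi \, \sin \psi + (1+\tau^2) \, \cos \psi - \lambda \tau.\]

\begin{proposition}
\label{first.order}
For each $\lambda \in \mathbb{R}$, we have
\[M(K) - \sqrt{m} \, \lambda \, A(K) = \int w(\rho) \, F(\tau(\rho),\lambda,|\psi|) \, ds.\]
\end{proposition}

\textbf{Proof.}
The area is given by
\[A(K) = \omega \int \sinh^m \rho \, ds = \frac{1}{\sqrt{m}} \int w(\rho) \, \tau(\rho) \, ds.\]
Suppose first that $\partial K$ is smooth. Its principal curvatures are $\tanh \rho \, \cos \psi - \frac{d\psi}{ds}$ and, with multiplicity $m$, $\coth \rho \, \cos \psi$. Since $\rho=0$ at both poles, integration by parts gives
\begin{align*}
M(K) &= \omega \int \sinh^m \rho \, \Big ( (\tanh \rho + m \coth \rho) \, \cos \psi - \frac{d\psi}{ds} \Big ) \, ds \\
&= \int w(\rho) \, \big ( (1+\tau(\rho)^2) \, \cos \psi + \psi \, \sin \psi \big ) \, ds.
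\end{align*}
If $K$ merely has interior points, we approximate it by smooth convex bodies of revolution in a Klein model centered at an interior point on the axis. In the radial parametrization, the meridians are uniformly Lipschitz, and their derivatives converge almost everywhere. Hence, the last formula passes to the limit. Finally, for a disk of radius $b$, both $M(K)$ and the last integral are equal to $\pi \omega \sinh^m b$. \\

We next describe the comparison bodies. For $\tau>0$, let
\[\Lambda(\tau) = \frac{1}{\tau} \, \min \Big \{ 1+\tau^2,\frac{\pi}{2} \Big \}, \qquad \ell(\tau,\lambda) = \inf_{0 < \psi \leq \frac{\pi}{2}} \frac{F(\tau,\lambda,\psi)}{\sin \psi}.\]
The function $\Lambda$ is continuous and strictly decreasing, and so is the function
\[c(b) = \sqrt{m} \, \Lambda(\tau(b)).\]
In the appendix, we define a continuous function $\xi: (0,\infty) \to [0,1]$ such that
\begin{equation}
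\label{xi}
\xi(\beta) = 0 \iff \beta^2 \leq \frac{1}{3}, \qquad \xi(\beta) = 1 \iff \beta^2 \geq \frac{\pi}{2}-1.
\end{equation}
We show there that, for $0<\tau<\beta$, the infimum $\ell(\tau,\Lambda(\beta))$ is attained at the angle
\[\psi_*(\tau,\beta) = \begin{cases} \frac{\pi}{2} & \text{if $\tau \leq \beta \, \xi(\beta)$,} \\ \arccos \frac{\tau}{\beta} & \text{if $\tau > \beta \, \xi(\beta)$.} \end{cases}\]

Given $b>0$, we define $\rho_0 \in [0,b]$ by $\tanh \rho_0 = \xi(\tau(b)) \, \tanh b$. We take a ball of radius $b$ centered on the axis, and we remove the two opposite caps whose bases are perpendicular to the axis and have radius $\rho_0$. The resulting convex set will be denoted by $D_b$. It is a ball if $\xi(\tau(b))=0$, and it is a disk if $\xi(\tau(b))=1$.

On the sphere of radius $b$, we have $\coth \rho \, \cos \psi = \coth b$. Hence, $|\psi| = \psi_*(\tau(\rho),\tau(b))$ almost everywhere on the meridian of $D_b$. It follows that
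\begin{equation}
\label{area.D}
A(D_b) = \frac{2}{\sqrt{m}} \int_0^b \frac{w(\rho) \, \tau(\rho)}{\sin \psi_*(\tau(\rho),\tau(b))} \, d\rho
\end{equation}
and
\begin{equation}
\label{energy.D}
M(D_b) - c(b) \, A(D_b) = 2 \int_0^b w(\rho) \, \ell(\tau(\rho),\Lambda(\tau(b))) \, d\rho.
\end{equation}
The set $D_b$ depends continuously on $b$. It contains a disk of radius $b$ and is contained in a ball of radius $b$. Therefore, $A(D_b) \to 0$ as $b \to 0$, and $A(D_b) \to \infty$ as $b \to \infty$.

\begin{proposition}
\label{comparison}
Let $K$ be a body of revolution with $A(K)>0$, and let $b$ denote the maximum of $\rho$ on $K$. Then
\[M(K) - c(b) \, A(K) \geq M(D_b) - c(b) \, A(D_b).\]
If equality holds and $A(K) = A(D_b)$, then $K$ is congruent to $D_b$.
\end{proposition}

\textbf{Proof.}
Let $\lambda = \Lambda(\tau(b))$. By Lemma \ref{positivity}, the functions $F(\tau(\rho),\lambda,\cdot)$ and $\ell(\tau(\rho),\lambda)$ are positive for $0<\rho<b$ and nonnegative for $\rho=b$. Let $N(r)$ denote the number of parameters $s$ with $\rho(s)=r$. Using Proposition \ref{first.order} and the area formula, we obtain
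\begin{align*}
M(K) - c(b) \, A(K) &\geq \int w(\rho) \, \ell(\tau(\rho),\lambda) \, \Big | \frac{d\rho}{ds} \Big | \, ds \\
&= \int_0^b w(r) \, \ell(\tau(r),\lambda) \, N(r) \, dr.
\end{align*}
Since $N(r) \geq 2$ for $0<r<b$, the inequality follows from (\ref{energy.D}).

Suppose that equality holds. Then $N(r)=2$ for almost all $r \in (0,b)$. Hence, $\rho$ increases from $0$ to $b$, remains equal to $b$ on an interval which may be a point, and then decreases to $0$. Moreover, for almost every $s$ with $\rho(s)<b$, we have $\psi \neq 0$, and $|\psi|$ attains the infimum in the definition of $\ell$. In particular, if $\rho_0<b$, then the set $\{s: \rho(s) = \rho_0\}$ has measure zero. By Lemma \ref{minimum}, $|\psi| = \psi_*(\tau(\rho),\tau(b))$ almost everywhere on $\{\rho<b\}$. Thus, the two monotone arcs agree with those of $D_b$ up to translations along the axis. If $A(K) = A(D_b)$, the middle arc has length zero, and $K$ is congruent to $D_b$. \\

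\begin{proposition}
\label{envelope}
For each $b>0$, we have
\[M(D_b) - c(b) \, A(D_b) = -\int_0^b A(D_r) \, c'(r) \, dr.\]
\end{proposition}

\textbf{Proof.}
The function $c$ is piecewise smooth with $c'<0$. Substituting $\lambda = c(r)/\sqrt{m}$ in Lemma \ref{integral}, we find that
\[\ell(\tau(\rho),\Lambda(\tau(b))) = -\frac{1}{\sqrt{m}} \int_\rho^b \frac{\tau(\rho)}{\sin \psi_*(\tau(\rho),\tau(r))} \, c'(r) \, dr\]
for $0<\rho<b$. We insert this into (\ref{energy.D}) and change the order of integration, which is allowed since the integrand has a sign. The inner integral is then given by (\ref{area.D}). \\

\begin{corollary}
\label{revolution}
For each $a>0$, the infimum $\mu_{\text{\rm rot}}(a)$ is attained. Every body of revolution which attains it is congruent to $D_b$ for some $b>0$.
\end{corollary}

\textbf{Proof.}
We define
\[\Phi(r) = M(D_r) + c(r) \, (a - A(D_r)).\]
By Proposition \ref{envelope}, $\Phi$ is continuous and piecewise $C^1$, with
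\[\Phi'(r) = c'(r) \, (a - A(D_r)).\]
Let $K$ be a body of revolution with $A(K)=a$, and let $b$ be the maximum of $\rho$ on $K$. Proposition \ref{comparison} gives $M(K) \geq \Phi(b)$.

If $A(D_b) = a$, then $M(K) \geq M(D_b)$, with equality only if $K$ is congruent to $D_b$. If $A(D_b)<a$, let $\tilde{b}$ be the smallest number greater than $b$ with $A(D_{\tilde{b}})=a$. If $A(D_b)>a$, let $\tilde{b}$ be the largest number less than $b$ with this property. In either of the last two cases, the formula for $\Phi'$ shows that
\[M(K) \geq \Phi(b) > \Phi(\tilde{b}) = M(D_{\tilde{b}}).\]
Finally, the set $\{r>0: A(D_r)=a\}$ is nonempty and compact, so $M(D_r)$ attains its minimum on this set. This proves both statements. \\

We can now prove Theorem \ref{main.theorem}. Let $K$ be a minimizer which is a body of revolution. By Corollary \ref{revolution}, we may assume that $K = D_b$.

Suppose first that $\xi(\tau(b))=1$. Then $K$ is a disk, and (\ref{xi}) gives $\frac{1}{m} > \tau(b)^2 \geq \frac{\pi}{2}-1 > \frac{1}{2}$. Hence, $n=2$.

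Suppose next that $\xi(\tau(b))<1$. Then $\partial K$ contains an open piece of a sphere of radius $b$. Theorem \ref{curvature.bound} implies
\[\frac{n(n-1)}{2} \, \coth^2 b \geq \frac{3n}{2}.\]
In other words, $\tanh^2 b \leq \frac{n-1}{3}$, that is, $\tau(b)^2 \leq \frac{1}{3}$. By (\ref{xi}), $K$ is a ball. This proves the first statement of the theorem.

To prove the second statement, we note that the condition $\tanh^2 b \leq \frac{n-1}{3}$ means that the ball has area at most $2\pi$ if $n=2$, and at most $4\sqrt{2} \, \pi^2$ if $n=3$. Hence, in the two cases listed in the theorem, the ball of area $a$ is not a minimizer. If $n=2$ and $a \leq a_*$, then (\ref{examples}) shows that the disk of area $a$ does no better than the ball, so it is not a minimizer either. Thus, no body of revolution of area $a$ is a minimizer. Since $\mu_{\text{\rm rot}}(a)$ is attained, we conclude that $\mu(a) < \mu_{\text{\rm rot}}(a)$. This completes the proof of Theorem \ref{main.theorem}. \\

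In $\mathbb{H}^4$, the loss of symmetry is visible even in the best linear inequality between $M$ and $A$.

\begin{proposition}
\label{linear}
Let $n=3$. Every body of revolution with $A(K)>0$ satisfies $M(K) > 3A(K)$. On the other hand, there are convex bodies with $M(K) < 3A(K)$.
\end{proposition}

\textbf{Proof.}
Since $\tau(b)^2 < \frac{1}{2}$, we have $c(b) = 2 \coth b + \tanh b > 3$. The first statement now follows from Proposition \ref{comparison} and (\ref{energy.D}).

Let $B$ be a ball of large radius $b$. Then
\[M(B) - c(b) \, A(B) = (\coth b - \tanh b) \, A(B) = o(A(B))\]
as $b \to \infty$. We fix $r>0$ with $\tanh r < \xi(1/\sqrt{2})$. By Proposition \ref{first.order}, removing a cap with base radius $r$ lowers $M - c(b) \, A$ by
\[\int_0^r w(\rho) \, \delta(\tau(\rho),\tau(b)) \, d\rho,\]
where $\delta$ is the function in (\ref{difference}). By our choice of $r$, this integral has a positive limit as $b \to \infty$.

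The angular radius $\alpha$ of such a cap satisfies $\sin \alpha = \sinh r/\sinh b$. Hence, $B$ has at least $\varepsilon_0 \, A(B)$ pairwise disjoint closed caps of this kind, where $\varepsilon_0>0$ is independent of $b$. Let $K$ be the convex body obtained by removing all of them. The changes in $M$ and $A$ add up, so $M(K) - c(b) \, A(K) \leq -\varepsilon_1 \, A(B)$ for some $\varepsilon_1>0$ and all large $b$. Since $A(K) \leq A(B)$ and $c(b) \to 3$, we obtain $M(K) < 3A(K)$ for $b$ large. \\

\appendix

\section{Minimization of the function $F/\sin \psi$}

In this appendix, we prove the facts about $F$ and $\ell$ which were used in Section 3. For $x \in [0,1]$, let
\[k(x) = \frac{\int_0^1 t \, (1-t) \, (1-x^2t^2)^{-\frac{3}{2}} \, dt}{\int_0^1 (1-t) \, (1-x^2t^2)^{-\frac{3}{2}} \, dt}.\]

\begin{lemma}
\label{k}
The function $k$ is continuous and strictly increasing, with $k(0) = \frac{1}{3}$ and $k(1) = \frac{\pi}{2}-1$.
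\end{lemma}

\textbf{Proof.}
The value at $0$ is clear. For $x=1$, the substitution $t = \sin \theta$ turns the denominator into $\int_0^{\pi/2} (1+\sin \theta)^{-1} \, d\theta = 1$, and the numerator into $\frac{\pi}{2}-1$. Continuity follows from dominated convergence.

The number $k(x)$ is the mean of $t$ with respect to a probability density $p_x$ on $(0,1)$. If $x<y$, the ratio $p_y/p_x$ is strictly increasing. Hence, $p_y-p_x$ has the sign of $t-t_0$ for some $t_0 \in (0,1)$, and
\[k(y) - k(x) = \int_0^1 (t-t_0) \, (p_y(t)-p_x(t)) \, dt > 0.\]
This proves the lemma. \\

We define $\xi(\beta) = k^{-1}(\beta^2)$ if $\frac{1}{3} \leq \beta^2 \leq \frac{\pi}{2}-1$. For smaller $\beta$ we put $\xi(\beta)=0$, and for larger $\beta$ we put $\xi(\beta)=1$. By Lemma \ref{k}, the function $\xi$ is continuous and satisfies (\ref{xi}). Let $\beta_1 = (\frac{\pi}{2}-1)^{1/2}$.

\begin{lemma}
\label{positivity}
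Let $\tau>0$ and $\psi \in [0,\frac{\pi}{2}]$. Then $F(\tau,\Lambda(\tau),\psi) \geq 0$ and $\ell(\tau,\Lambda(\tau)) = 0$. If $\lambda < \Lambda(\tau)$, then $F(\tau,\lambda,\psi) > 0$ and $\ell(\tau,\lambda)>0$.
\end{lemma}

\textbf{Proof.}
Let $q = \min \{1+\tau^2,\frac{\pi}{2}\}$. By convexity, $\frac{\pi}{2} \tan \frac{\psi}{2} \leq \psi$ on $[0,\frac{\pi}{2}]$. Therefore,
\[F(\tau,\Lambda(\tau),\psi) \geq \psi \, \sin \psi - q \, (1-\cos \psi) = \sin \psi \, \Big ( \psi - q \tan \frac{\psi}{2} \Big ) \geq 0.\]
If $\tau \leq \beta_1$, the first inequality is an equality, and $F/\sin \psi \to 0$ as $\psi \to 0$. If $\tau \geq \beta_1$, then $F$ vanishes at $\psi = \frac{\pi}{2}$. In both cases, $\ell(\tau,\Lambda(\tau))=0$. Finally, if $\lambda < \Lambda(\tau)$, then both $F$ and $\ell$ are at least $(\Lambda(\tau)-\lambda) \, \tau$. \\

\begin{lemma}
\label{minimum}
Let $0<\tau<\beta$. The function $g(\psi) = F(\tau,\Lambda(\beta),\psi)/\sin \psi$ attains its minimum over $(0,\frac{\pi}{2}]$ at $\psi_*(\tau,\beta)$. The minimum point is unique if $\tau \neq \beta \, \xi(\beta)$.
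\end{lemma}

\textbf{Proof.}
We first assume that $\beta \leq \beta_1$, so that $\Lambda(\beta) = \beta + \beta^{-1}$. With $x = \tau/\beta \in (0,1)$, we compute
\[g'(\psi) = -\frac{(\cos \psi - x) \, (\cos \psi - \beta^2 x)}{\sin^2 \psi}.\]
Since $\beta<1$, the function $g$ decreases up to $\arccos x$, increases up to $\arccos(\beta^2 x)$, and then decreases again. Hence, the minimum can only be attained at $\arccos x$ or at $\frac{\pi}{2}$. The substitution $\cos \psi = xt$ gives
\begin{equation}
\label{difference}
\delta(\tau,\beta) := g(\arccos x) - g \Big ( \frac{\pi}{2} \Big ) = x^3 \int_0^1 \frac{(1-t) \, (\beta^2-t)}{(1-x^2t^2)^{\frac{3}{2}}} \, dt.
\end{equation}
This number has the sign of $\beta^2 - k(x)$. In view of Lemma \ref{k}, this settles the case $\beta \leq \beta_1$.

We now assume that $\beta > \beta_1$, and we fix $\psi \in (0,\frac{\pi}{2})$. The difference
\[d(\lambda) = \frac{F(\tau,\lambda,\psi)}{\sin \psi} - F \Big ( \tau,\lambda,\frac{\pi}{2} \Big )\]
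is a strictly decreasing function of $\lambda$. If $\tau < \beta_1$, then $d(\Lambda(\beta_1)) > 0$ by the case already treated. If $\tau \geq \beta_1$, then $F(\tau,\Lambda(\tau),\frac{\pi}{2}) = 0$, so $d(\Lambda(\tau)) \geq 0$ by Lemma \ref{positivity}. Since $\Lambda(\beta)$ is less than both $\Lambda(\beta_1)$ and $\Lambda(\tau)$, we obtain $d(\Lambda(\beta)) > 0$. Thus, $\frac{\pi}{2}$ is the unique minimum point. \\

\begin{lemma}
\label{integral}
For $0<\tau<\beta$, we have
\[\ell(\tau,\Lambda(\beta)) = \int_{\Lambda(\beta)}^{\Lambda(\tau)} \frac{\tau}{\sin \psi_*(\tau,\Lambda^{-1}(\lambda))} \, d\lambda.\]
\end{lemma}

\textbf{Proof.}
The function $\lambda \mapsto \ell(\tau,\lambda)$ is an infimum of affine functions. Hence, it is concave and upper semicontinuous. By Lemma \ref{positivity}, it is nonnegative on $(-\infty,\Lambda(\tau)]$ and vanishes at $\Lambda(\tau)$. It is therefore continuous on this interval. By Lemma \ref{minimum}, the number $-\tau/\sin \psi_*(\tau,\Lambda^{-1}(\lambda))$ is a supergradient at each $\lambda \in [\Lambda(\beta),\Lambda(\tau))$. It thus agrees with the derivative almost everywhere, and the formula follows by integration.

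\end{document}
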